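\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\mC}{{\mathbb C}}
\newcommand{\mN}{{\mathbb N}}
\newcommand{\mR}{{\mathbb R}}
\DeclareMathOperator{\Id}{Id}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rk}[equation]{Remark}
\newtheorem{eg}[equation]{Example}
\newtheorem{construction}[equation]{Construction}

\begin{document}

\title[The equivariant Kadec theorem]
{Banach representations, fixed subspaces,\\ and the equivariant Kadec theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper proves Kadec's theorem in equivariant form: every separable Banach
representation of a compact group is equivariantly homeomorphic to the Hilbert
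representation with the same multiplicities. The same holds for Fr\'echet spaces
such as the smooth functions on a closed manifold.

Multiplicities are not topological invariants, but the codimensions of the fixed
subspaces in one another are. We show that a representation absorbs a direct summand,
up to equivariant homeomorphism, if and only if the summand leaves these codimensions
unchanged. It follows that they are a complete invariant for all separable Banach
representations of connected compact abelian groups. For arbitrary compact groups they
classify the representations with infinite multiplicities and the spaces of functions
on connected compacta. We also classify the almost periodic linear flows on separable
Banach spaces up to topological conjugacy.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this article is the classification of infinite-dimensional
representations of a compact group up to equivariant homeomorphism.
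We reduce the problem for Banach spaces to the problem for Hilbert spaces, we decide
when one representation absorbs another, and we deduce complete classifications
in two general situations.

Two classical theories suggest opposite answers. Without a group, topology forgets
everything: Kadec~\cite{kadec} proved that all separable infinite-dimensional Banach
spaces are homeomorphic, and Anderson's theorem~\cite{anderson} extends this to
Fr\'echet spaces, see~\cite{bessaga-pelczynski}. In finite dimensions, topology
remembers a great deal. Equivariantly homeomorphic representations of a group of odd
order are linearly isomorphic~\cite{hsiang-pardon,madsen-rothenberg}, and so are
topologically conjugate bounded linear flows~\cite{kuiper,ladis}; the first exceptions
for other finite groups are due to Cappell and Shaneson~\cite{cappell-shaneson}.

Less is known when a group and infinite dimensions are both present.
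Wong~\cite{wong} showed that a group of prime order has only one free action on Hilbert
space, up to conjugacy. Ageev proved an equivariant form of Keller's theorem on compact
convex sets~\cite{ageev-keller}. He also showed that for a connected compact Lie group
$G$, the regular representations on continuous and on square integrable functions both
classify $G$-spaces~\cite{ageev-regular}. The closest predecessor of our results is the
work of van Mill and West~\cite{vanmill-west} on the involution $x\mapsto -x$.
They prove that on a separable infinite-dimensional Banach space it is conjugate to the
one on $\ell^2$, whereas on $\mR^{\mN}$ it is not. So Anderson's theorem fails
equivariantly, and this leaves the question whether Kadec's theorem survives for
general compact groups. As far as we know, this was undecided even for the action of the
circle on $C(S^1)$ and $L^2(S^1)$. The example shows the difficulty. The classical
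proof uses Schauder bases, but Fourier series of continuous functions need not converge;
and it uses a decomposition argument with infinitely many copies of a summand, but here
every irreducible representation occurs only once.

\smallskip

The paper is organized as follows.
Section~\ref{sec:coordinates} introduces {\em coordinate systems} on $G$-spaces, a
non-linear substitute for bases. Theorem~\ref{thm:recognition} says that a space with a
coordinate system is equivariantly homeomorphic to a Hilbert representation.
Two ideas in the proof are Kadec's: one looks for a function that upgrades
coordinatewise convergence to convergence, and one reads off Hilbert coordinates from
the successive increments of a suitable modification of it.

In Section~\ref{sec:frechet} we construct coordinate systems on all {\em admissible}
Fr\'echet representations, a class that contains the separable Banach representations.
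This gives the equivariant Kadec theorem, Theorem~\ref{thm:kadec}.

Section~\ref{sec:absorption} introduces the {\em codimension function} $c_E$ of a
representation $E$, which records the dimensions of $E^H$ and of $E^H/E^K$ for all closed
subgroups $H\leq K$. Theorem~\ref{thm:absorption} says that for admissible
representations, $E\oplus F$ is equivariantly homeomorphic to $E$ if and only if
$c_{E\oplus F}=c_E$. The proof builds a coordinate system on $E\oplus F$ out of summands
of $E$ alone. For this we borrow a device from Toru\'nczyk's factor
theorem~\cite{torunczyk}: a point of a retract is added to every term of a null
sequence, and is recovered in the limit.

Section~\ref{sec:classification} contains the classification results.
Theorem~\ref{thm:ample} treats, for every compact group, the admissible representations
in which all the spaces $E^H/E^K$ are zero or infinite-dimensional; they are classified
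by their isotropy groups and the dimension of $E^G$. Theorem~\ref{thm:abelian}
classifies all admissible representations of connected compact abelian groups, and
Corollary~\ref{cor:flows} translates this to almost periodic linear flows.
We do not classify all representations of all compact groups; that problem contains the
finite-dimensional one, and it needs further invariants, see Remark~\ref{rk:limits}.

The regular representation of a connected compact Lie group $G$ illustrates the results.
Writing $\approx$ for `equivariantly homeomorphic', we obtain
\[ C^\infty(G)\ \approx\ C(G)\ \approx\ L^p(G)\ \approx\ L^2(G)\ \approx\ L^2(G)\oplus F \]
for $1\leq p<\infty$ and for every separable Banach representation $F$ without non-zero
fixed vectors. The first three relations come from Theorem~\ref{thm:kadec}, and the last
from Theorem~\ref{thm:absorption}.

\section{Coordinate systems for \texorpdfstring{$G$}{G}-spaces}
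\label{sec:coordinates}

In this section we prove a criterion for a $G$-space to be equivariantly homeomorphic to
a Hilbert representation, Theorem~\ref{thm:recognition}. It will be applied once in each
of the next two sections.

Throughout, $G$ is a compact Hausdorff group, and integrals over $G$ refer to
normalized Haar measure. Vector spaces are real. A {\em $G$-map} is a continuous
equivariant map. If $d$ is a compatible metric on a $G$-space, then $\max_g d(gx,gy)$
is a compatible invariant metric, which is complete if $d$ is.

Let $V_\bullet=(V_n)_{n\geq 1}$ be a sequence of finite-dimensional orthogonal
$G$-representations, some of which may be zero. We write $\ell^2(V_\bullet)$ for their
Hilbert sum, $\Pi$ for their product with the product topology, and
$\Pi_n=V_1\oplus\dots\oplus V_n\subseteq\Pi$. For $t=n-1+\sigma$ with
$0\leq\sigma\leq 1$ we define the {\em truncation}
\[ \tau_t\ :\ \Pi\ \longrightarrow\ \Pi\ ,\qquad
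\tau_t(v)\ =\ (v_1,\dots,v_{n-1},\sigma v_n,0,0,\dots)\ , \]
and we set $\tau_\infty=\Id$. Then $\tau_t(v)$ is continuous in
$(t,v)\in[0,\infty]\times\Pi$, and
\begin{equation}\label{eq:semigroup}
\{\tau_u\tau_t\ :\ u\in[0,\infty]\}\ =\ \{\tau_u\ :\ u\leq t\}\ .
\end{equation}

\begin{defn}\label{def:coordinates}
Let $X$ be a separable, completely metrizable $G$-space. A {\em coordinate system} on $X$
of type $V_\bullet$ consists of a $G$-map $p:X\to\Pi$ and an equivariant map
$s:\bigcup_n\Pi_n\to X$, continuous on each $\Pi_n$, with the following properties.
\begin{enumerate}
\item[(C1)] We have $p(s(v))=v$ for all $v\in\bigcup_n\Pi_n$.
\item[(C2)] Put $T_t=s\tau_t p$ for $t<\infty$. If $x_l\to x$ in $X$ and $t_l\to\infty$,
then $T_{t_l}x_l\to x$.
\item[(C3)] There is an invariant continuous function $\nu:X\to[0,\infty)$ such that
$\nu s$ is proper on each $\Pi_n$.
\end{enumerate}
\end{defn}

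We set $T_\infty=\Id$, so that $T_tx$ is continuous in $(t,x)\in[0,\infty]\times X$.
Condition (C2) implies that $p$ is injective.

\begin{prop}\label{prop:gauge}
Given a coordinate system on $X$, there is an invariant continuous function
$\Psi:X\to[0,\infty)$ such that $\psi=\Psi s$ vanishes at $0$, and
\begin{enumerate}[\em (i)]
\item the function $\psi$ is proper on each $\Pi_n$,
\item for $v\in\Pi_{n-1}$ and $0\neq w\in V_n$, the function $a\mapsto\psi(v+aw)$ is
strictly increasing on $[0,\infty)$,
\item the map $(\Psi,p):X\to[0,\infty)\times\Pi$ is a topological embedding.
\end{enumerate}
\end{prop}
\begin{proof}
We choose a complete invariant metric $d\leq 1$ on $X$. We let $K_1,K_2,\dots$ list the
non-empty finite unions of orbits of points from a countable dense subset. We define
\[ \Psi(x)\ =\ \max_t\nu(T_tx)\ +\ \sum_{j\geq1}2^{-j}\max_t d(T_tx,K_j)\ +\
\sum_{n\geq1}2^{-n}\frac{|p(x)_n|}{1+|p(x)_n|}\ -\ c\ , \]
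where $t$ ranges over $[0,\infty]$, and the constant $c$ makes $\Psi(s(0))=0$.
This function is invariant, and it is continuous because $[0,\infty]$ is compact.
By \eqref{eq:semigroup}, none of the summands increases when $x$ is replaced by $T_tx$.
As $T_0x=s(0)$, we get $\Psi\geq0$. We also get (ii), where strictness comes from the
last sum. Property (i) holds because $\psi\geq\nu s-c$.

For (iii) we suppose that $p(x_l)\to p(x)$ and $\Psi(x_l)\to\Psi(x)$, and we show that
$x_l\to x$. For finite $t$ we have $T_tx_l\to T_tx$, and each maximum in the definition
of $\Psi$ is also the supremum over finite $t$. So every summand $f$ satisfies
$\liminf f(x_l)\geq f(x)$. The summands other than $-c$ are non-negative, and the sums
converge to $\Psi(x)$. So Fatou's lemma forces $f(x_l)\to f(x)$ for every summand.

Given $\epsilon>0$, the compactness of $\{T_tx:t\in[0,\infty]\}$ provides a $j$ with
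$\max_t d(T_tx,K_j)<\epsilon$. Hence $d(x_l,K_j)<\epsilon$ for large $l$. Since $K_j$ is
compact and $\epsilon$ was arbitrary, the sequence $(x_l)$ is totally bounded, and so it is
relatively compact. All its accumulation points have the same image under $p$ as $x$.
So they equal $x$.
\end{proof}

\begin{construction}\label{con:epigraph}
We fix a function $\Psi$ as in Proposition~\ref{prop:gauge} and define
\[ C\ =\ \{(r,v)\in[0,\infty)\times\Pi\ :\ \psi(\tau_nv)\leq r\text{ for all $n$}\}\ . \]
This is a closed invariant subset of $[0,\infty)\times\Pi$. By
Proposition~\ref{prop:gauge}~(i) and Tychonoff's theorem, the projection
$C\to[0,\infty)$ is proper. So $C$ is a countable union of compact sets.
By Proposition~\ref{prop:gauge}~(ii), for $t\leq u<\infty$ we have
\begin{equation}\label{eq:strict}
\psi(\tau_tv)\ \leq\ \psi(\tau_uv)\ ,\quad\text{with equality only if }\tau_tv=\tau_uv\ .
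\end{equation}
So the truncations act on $C$ by $\tau_t(r,v)=(r,\tau_tv)$. We put
\[ C_n\ =\ \{(r,v)\ :\ v\in\Pi_n,\ \psi(v)\leq r\}\ \subseteq\ C\ . \]

We let $\Gamma$ be the image of the embedding $(\Psi,p)$. It is contained in $C$ because
$\Psi(T_nx)$ increases to $\Psi(x)$. A point $(r,v)$ of $C_n$ lies in $\Gamma$ if and only
if $\psi(v)=r$. If $\tau_tz\in\Gamma$ for some $z\in C$, then $z=\tau_tz$ by
\eqref{eq:strict}. So the complement $C-\Gamma$ is preserved by all truncations.
\end{construction}

The numbers $r-\psi(\tau_nv)$ tend to zero for all $(r,v)\in\Gamma$, but possibly for
other points of $C$ as well. The next proposition replaces $r-\psi(v)$ by a function that
detects $\Gamma$.

\begin{prop}\label{prop:remainder}
There is an invariant function $\beta:\bigcup_nC_n\to[0,\infty)$, continuous on each
$C_n$, with the following properties.
\begin{enumerate}[\em (i)]
\item We have $\beta(r,0)=r$, and $\beta(z)=0$ if and only if $z\in\Gamma$.
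\item For $(r,v)\in C_{n-1}$ and $0\neq w\in V_n$, the function $a\mapsto\beta(r,v+aw)$
is strictly decreasing on the set of $a\geq0$ where it is defined.
\item A point $z\in C$ lies in $\Gamma$ if and only if $\beta(\tau_nz)\to0$.
\end{enumerate}
\end{prop}
\begin{proof}
Being completely metrizable, $\Gamma$ is a $G_\delta$-subset of $C$. So $C-\Gamma$ is
the union of compact sets $A_1\subseteq A_2\subseteq\dots$. We enlarge $A_i$ so that it
contains the non-empty compact set
\[ \{(r,v)\in C_i\ :\ \psi(v)+1/i\leq r\leq i\}\ . \]
Then we replace $A_i$ by the image of $G\times[0,\infty]\times A_i$ under
$(g,t,z)\mapsto g\tau_tz$. The sets are still compact, increasing and disjoint from
$\Gamma$, and they are now preserved by $G$ and by all truncations.

We choose an invariant metric $\rho$ on $C$ and put $u_i(z)=\max_t\rho(\tau_tz,A_i)$.
This function is continuous and invariant, it does not increase under truncation, and
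its zero set is $A_i$. For $z=(r,v)\in\bigcup_nC_n$ we set
\[ \Phi(z)\ =\ \psi(v)\ +\ \sum_{i\geq1}\min\Big\{1,\ \frac{u_i(z)}{r-\psi(v)}\Big\}
\qquad\text{if }\psi(v)<r\ , \]
and $\Phi(z)=\infty$ if $\psi(v)=r$.

A point of $C_n-\Gamma$ has a neighborhood in $C_n$ that lies in some $A_i$. On that
neighborhood the sum has fewer than $i$ non-zero terms, so $\Phi$ is finite and
continuous there. At a point of $C_n\cap\Gamma$ all the $u_i$ are positive, and
$r-\psi(v)$ vanishes. So for every $N$ we have $\Phi\geq N$ near this point.
Hence $\Phi:C_n\to[0,\infty]$ is continuous. Along the rays in (ii), $\psi$ increases
strictly and the $u_i$ do not decrease; so $\Phi$ increases strictly.

If $z=(r,v)$ lies in $A_i$, then $\Phi(\tau_nz)\leq r+i$ for all $n$. If $z$ lies in
$\Gamma$, then $u_i(\tau_nz)\to u_i(z)>0$ for every $i$, while $r-\psi(\tau_nv)\to0$;
so $\Phi(\tau_nz)\to\infty$. We can thus take
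\[ \beta(r,v)\ =\ r\cdot\exp\big(\Phi(r,0)-\Phi(r,v)\big)\qquad\text{for }r>0\ . \]
The only point of $C$ with $r=0$ is $(0,0)$, and there we set $\beta=0$. Continuity at
that point follows from $0\leq\beta(r,v)\leq r$.
\end{proof}

\begin{theorem}\label{thm:recognition}
Every $G$-space with a coordinate system of type $V_\bullet$ is equivariantly
homeomorphic to $\ell^2(V_\bullet)$.
\end{theorem}
\begin{proof}
We let $D$ be the subspace of $[0,\infty)\times\Pi$ of all pairs $(r,y)$ with
$\sum|y_n|^2\leq r$. For $z=(r,v)\in C$ we define $h(z)=(r,y)$ by
\[ y_n\ =\ \sqrt{\beta(\tau_{n-1}z)-\beta(\tau_nz)}\cdot v_n/|v_n|\ , \]
with $y_n=0$ if $v_n=0$. The square root vanishes exactly when $v_n=0$, so $h$ is
continuous. It is equivariant, and
\begin{equation}\label{eq:telescope}
|y_1|^2+\dots+|y_n|^2\ =\ r-\beta(\tau_nz)\ .
\end{equation}
In particular, $h$ maps $C$ to $D$.

We show by induction that $(r,y)\in D$ determines the coordinates of a unique preimage.
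Suppose that $v\in\Pi_{n-1}$ has been found. Then $\beta(r,v)\geq|y_n|^2$ by
\eqref{eq:telescope}. If $y_n=0$, we must take $v_n=0$. Otherwise we must take
$v_n=ay_n$ with $a>0$. By Proposition~\ref{prop:gauge}, the numbers $a\geq0$ with
$(r,v+ay_n)\in C$ form a compact interval, and its right endpoint gives a point of
$\Gamma$. On this interval $\beta$ decreases strictly and continuously from $\beta(r,v)$
to $0$. So it takes the value $\beta(r,v)-|y_n|^2$ exactly once.

Thus $h:C\to D$ is a continuous bijection of metrizable spaces. It is proper because
$C\to[0,\infty)$ is, and so it is a homeomorphism. By \eqref{eq:telescope} and
Proposition~\ref{prop:remainder}~(iii), it takes $\Gamma$ onto
$\{(\|y\|^2,y):y\in\ell^2(V_\bullet)\}$. A sequence in $\ell^2(V_\bullet)$ converges to $y$
if and only if it does so coordinatewise and its norms converge to $\|y\|$.
Hence $X\approx\Gamma\approx\ell^2(V_\bullet)$.
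\end{proof}

\section{Fr\'echet representations and Hilbert representations}
\label{sec:frechet}

The goal of this section is the equivariant Kadec theorem, Theorem~\ref{thm:kadec}.
From now on, a {\em representation} is a separable Fr\'echet space $E$ with a continuous
linear $G$-action. The {\em multiplicity} $m_E(\lambda)\in\mN\cup\{\infty\}$ of a
finite-dimensional irreducible representation $\lambda$ is the supremum of the numbers
$m$ such that $\lambda^m$ embeds linearly and equivariantly in $E$.
A {\em Hilbert representation} is an orthogonal representation on a separable Hilbert
space. By the Peter--Weyl theorem it is a Hilbert sum of finite-dimensional
representations, and it is determined by its multiplicities.

\begin{defn}
A representation is {\em admissible} if it has a continuous norm $\nu$ such that $0$ has
a basis of convex neighborhoods that are closed for the topology of $\nu$.
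\end{defn}

\begin{eg}\label{eg:functions}
Every separable Banach representation is admissible. If a compact Lie group acts
smoothly on a closed manifold $M$, then $C^\infty(M)$ is admissible, because its balls for
the Sobolev norms are closed for the $L^2$-norm.

If $E\to F$ is an injective linear $G$-map with dense image, then averaging shows that
the equivariant linear maps $\lambda\to E$ are dense in the equivariant linear maps
$\lambda\to F$. So $E$ and $F$ have the same multiplicities. In particular, the
representations $C^k(M)$ for $0\leq k\leq\infty$ and $L^p(M)$ for $1\leq p<\infty$ all
have the same multiplicities.
\end{eg}

We fix an admissible representation $E$ and a dense sequence $a_1,a_2,\dots$ in it.
Proposition~\ref{prop:seminorms} provides an invariant continuous norm $\nu$ and invariant
seminorms with $2\|x\|_k\leq\|x\|_{k+1}$ that define the topology. By taking finite
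intersections of the subspaces in that proposition, we obtain invariant $\nu$-closed
subspaces of finite codimension
\[ E\ =\ N_0\ \supseteq\ N_1\ \supseteq\ N_2\ \supseteq\ \dots \]
such that the projections $q_n:E\to E/N_n$ satisfy
\begin{equation}\label{eq:almost isometric}
\|a_i-a_j\|_k\ \leq\ \|q_n(a_i-a_j)\|_k+1\qquad\text{for all }i,j,k\leq n\ .
\end{equation}
Here $E/N_n$ carries the quotient seminorms.

\begin{prop}\label{prop:sections}
There are $G$-maps $f_n:E/N_n\to E$ with $q_nf_n=\Id$ and such that
$f_{n_l}(q_{n_l}x_l)\to x$ whenever $x_l\to x$ and $n_l\to\infty$.
In particular, $\bigcap_nN_n=0$.
\end{prop}
\begin{proof}
We first ignore equivariance. For $y\in E/N_n$ we let $I(y)$ be the set of pairs $(i,k)$
with $i,k\leq n$ and $\|y-q_na_i\|_k\leq1$. We consider the convex set
\[ M(y)\ =\ \{z\in q_n^{-1}(y)\ :\ \|z-a_i\|_k<5\text{ for all }(i,k)\in I(y)\}\ . \]
It is non-empty. This is clear if $I(y)$ is empty. Otherwise we choose $(j,k')\in I(y)$
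with $k'$ maximal, and a lift $z$ of $y$ with $\|z-a_j\|_{k'}<2$. For $(i,k)\in I(y)$ we
have $\|q_n(a_i-a_j)\|_k\leq2$. So $\|a_i-a_j\|_k\leq3$ by \eqref{eq:almost isometric},
and $\|z-a_i\|_k<5$.

For $y'$ near $y$ we have $I(y')\subseteq I(y)$. So an affine section of $q_n$ through a
point of $M(y)$ takes all $y'$ near $y$ into $M(y')$. A partition of unity now gives a
continuous map $\varphi_n:E/N_n\to E$ with $\varphi_n(y)\in M(y)$ for all $y$.

Suppose that $x_l\to x$ and $n_l\to\infty$. Given $k$, we choose $i$ with
$\|x-a_i\|_k<1$. For large $l$ the pair $(i,k)$ belongs to $I(q_{n_l}x_l)$, and so
$\|\varphi_{n_l}(q_{n_l}x_l)-x\|_k<6$. Since the seminorms at least double at each step,
this shows that $\varphi_{n_l}(q_{n_l}x_l)\to x$.

Now we set $f_n(y)=\int_Gg^{-1}\varphi_n(gy)\,dg$. This is a continuous equivariant section
of $q_n$. For suitable $g_l\in G$ we have
\[ \|f_{n_l}(q_{n_l}x_l)-x\|_k\ \leq\ \|\varphi_{n_l}(q_{n_l}g_lx_l)-g_lx\|_k\ . \]
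The orbit of $x$ is compact, so every subsequence has a further subsequence along which
$g_lx$ converges. Along it, $g_lx_l$ has the same limit, and the right hand side tends
to zero by the previous paragraph.
\end{proof}

The sections $f_n$ need not be compatible with each other. We repair this by using them
only when the newest coordinate is not small.

\begin{construction}\label{con:frechet}
We put $V_n=N_{n-1}/N_n$ and choose equivariant linear sections $j_n:V_n\to N_{n-1}$.
We give $V_n$ an invariant inner product, scaled so that $\|j_nw\|_n\leq2^{-n}|w|$.
We define $s$ recursively, starting with $s(0)=0$. For $v\in\Pi_{n-1}$ and $w\in V_n$ we set
\[ s(v+w)\ =\ (1-\theta)z+\theta f_n(q_nz)\ ,\quad\text{where}\quad
z=s(v)+j_nw\ ,\quad\theta=\min\{1,|w|\}\ . \]
For $w=0$ this returns $s(v)$. So $s$ is well defined, equivariant, and continuous on
each $\Pi_n$. Moreover,
\[ q_n(s(v+w))\ =\ q_n(s(v))+w\qquad\text{and}\qquad q_{n-1}(s(v+w))\ =\ q_{n-1}(s(v))\ . \]
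By induction, the maps $q_ns:\Pi_n\to E/N_n$ are homeomorphisms, and they commute with
the projections from level $n$ to level $n-1$. So there is a unique $G$-map $p:E\to\Pi$
such that $q_ns\tau_np=q_n$ for all $n$.
\end{construction}

\begin{prop}\label{prop:frechet coordinates}
The maps $p$ and $s$ of Construction~\ref{con:frechet} form a coordinate system on $E$.
\end{prop}
\begin{proof}
Condition (C1) holds by the definition of $p$. As $N_n$ is $\nu$-closed, $\nu$ induces a
norm on the finite-dimensional space $E/N_n$. Since $q_ns:\Pi_n\to E/N_n$ is a
homeomorphism and $\nu(s(v))\geq\nu(q_ns(v))$, condition (C3) holds.

For (C2) we note that $p(x)_n=q_n(x-T_{n-1}x)$. So for $t=n-1+\sigma$ the recursion reads
\begin{equation}\label{eq:recursion}
T_tx\ =\ (1-\theta)\,T_{n-1}x\ +\ \theta\,f_nq_n\big((1-\sigma)T_{n-1}x+\sigma x\big)\ +\ e\ ,
\end{equation}
where $w=\sigma p(x)_n$, $\theta=\min\{1,|w|\}$ and $e=(1-\theta)j_nw$. We have
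$\|e\|_n\leq2^{-n}$ because $(1-\theta)|w|\leq1$. We write $\theta_n(x)$ for the value of
$\theta$ when $\sigma=1$. Induction on $n$ with $\sigma=1$ gives, for all $x,x'\in E$ and
$n>N\geq k$,
\begin{equation}\label{eq:estimate}
\|T_nx'-x\|_k\ \leq\ \|T_Nx'-x\|_k\prod_{i=N+1}^n(1-\theta_i(x'))\ +\
\sup_{i>N}\|f_iq_ix'-x\|_k\ +\ 2^{-N}.
\end{equation}

We first show that $T_nx\to x$. If $\sum\theta_n(x)=\infty$, then the product in
\eqref{eq:estimate} tends to zero for $x'=x$, and the claim follows from
Proposition~\ref{prop:sections}. Now suppose that $\sum\theta_n(x)<\infty$. The sequence
$T_nx$ is bounded in every seminorm by \eqref{eq:estimate}. So by \eqref{eq:recursion} the
differences $T_nx-T_{n-1}x$ are absolutely summable in every seminorm, and $T_nx$
converges. The limit has the same image as $x$ under every $q_n$, and so it equals $x$.

Now let $x_l\to x$. Proposition~\ref{prop:sections} implies that
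\[ \lim_{N\to\infty}\ \limsup_{l\to\infty}\ \sup_{i>N}\|f_iq_ix_l-x\|_k\ =\ 0\ . \]
For integers $n_l\to\infty$ we apply \eqref{eq:estimate} with $x'=x_l$ and $n=n_l$, and
let first $l$ and then $N$ tend to infinity. As $T_N$ is continuous and $T_Nx\to x$, we
conclude that $T_{n_l}x_l\to x$. Finally, let $t_l\in[n_l-1,n_l]$. By what we just showed
and Proposition~\ref{prop:sections}, formula \eqref{eq:recursion} writes $T_{t_l}x_l$ as a
convex combination of two sequences with limit $x$, plus a null sequence.
So $T_{t_l}x_l\to x$.
\end{proof}

\begin{theorem}[Equivariant Kadec theorem]\label{thm:kadec}
Let $G$ be a compact group. Every admissible representation of $G$, and in particular
every separable Banach representation, is equivariantly homeomorphic to the Hilbert
representation with the same multiplicities.
\end{theorem}
\begin{proof}
We have $E\approx\ell^2(V_\bullet)$ by Proposition~\ref{prop:frechet coordinates} and
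Theorem~\ref{thm:recognition}. The maps $j_1,\dots,j_n$ embed $\Pi_n$ linearly in $E$, as
a complement of $N_n$. Conversely, every finite-dimensional subrepresentation of $E$
embeds in some $E/N_n\cong\Pi_n$, because $\bigcap_nN_n=0$. So $E$ and
$\ell^2(V_\bullet)$ have the same multiplicities.
\end{proof}

\begin{rk}
Some hypothesis on the Fr\'echet space is needed, as the example of van Mill and
West~\cite{vanmill-west} shows. Here is an example with finite multiplicities. Let
$\mC(n)$ be the representation of the circle group of weight $n$, let $C_n$ be the subgroup
of order $n$, and let $E=\prod_{n\geq1}\mC(n)$. All the spaces $E^{C_n}$ are non-zero, and
every sequence of points $x_n\in E^{C_n}$ converges to the unique fixed point.
No Hilbert representation has both of these properties.
\end{rk}

\section{Fixed subspaces and absorption}
\label{sec:absorption}

We now introduce the invariant that governs the classification, and we prove the
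absorption theorem, Theorem~\ref{thm:absorption}.

\begin{defn}
A {\em pair} $(H,K)$ consists of a closed subgroup $H$ of $G$, and either a closed subgroup
$K\geq H$ or the symbol $K=\top$. We set $E^\top=0$. The {\em codimension function} of a
representation $E$ assigns to every pair the number
\[ c_E(H,K)\ =\ \dim(E^H/E^K)\ \in\ \mN\cup\{\infty\}\ . \]
\end{defn}

Clearly $c_{E\oplus F}=c_E+c_F$. So the relation $c_E+c_F=c_E$ says that $c_E$ is infinite
wherever $c_F$ is non-zero.

\begin{prop}\label{prop:invariance}
Equivariantly homeomorphic representations have the same codimension function.
If $E$ is admissible, then $c_E=\sum_\lambda m_E(\lambda)\cdot c_\lambda$, where
$\infty\cdot0=0$.
\end{prop}
\begin{proof}
After translating by a fixed vector, we may assume that a given equivariant homeomorphism
$E\to F$ preserves $0$. It then restricts to homeomorphisms $E^H-E^K\to F^H-F^K$, and the
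first claim follows from Proposition~\ref{prop:complement}. The formula is evident for
Hilbert representations, and it follows in general from Theorem~\ref{thm:kadec}.
\end{proof}

The next proposition is a variant of Mostow's embedding theorem~\cite{mostow} in which
the target is prescribed.

\begin{prop}\label{prop:retract}
Let $E$ be a Hilbert representation and $B$ a finite-dimensional orthogonal
representation with $c_E+c_B=c_E$. For every finite-dimensional subrepresentation $A$ of
$E$ there are a finite-dimensional subrepresentation $V$ of $A^\perp$ and $G$-maps
$\iota:B\to V$ and $r:V\to B$ with $r\iota=\Id$.
\end{prop}
\begin{proof}
We first show that any two distinct points $b,b'$ of $B$ are separated by an equivariant
polynomial map to a finite-dimensional subrepresentation of $A^\perp$. We may assume that
$b\neq0$, and we let $H$ be its isotropy group. If $b'=gb$ for some $g\in G$, we let $K$ be
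the closed subgroup generated by $H$ and $g$. Otherwise we take $K=\top$. In both cases
$b\in B^H-B^K$. So $c_E(H,K)=\infty$, and hence $c_{A^\perp}(H,K)=\infty$. Thus some
finite-dimensional subrepresentation $W$ of $A^\perp$ contains a vector $w\in W^H-W^K$.

We define a $G$-map $Gb\cup Gb'\to W$ by $hb\mapsto hw$, extended by zero on $Gb'$ in the
second case. It separates $b$ from $b'$. We approximate it uniformly by a polynomial map
$B\to W$ and average over $G$. The result is an equivariant polynomial map that still
separates the two points.

We apply this repeatedly, each time adding the previous targets to $A$. This produces
equivariant polynomial maps $f_1,f_2,\dots$ with pairwise orthogonal targets, such that
the real algebraic sets
\[ \{(b,b')\in B\times B\ :\ f_i(b)=f_i(b')\text{ for all }i\leq j\} \]
decrease strictly as long as they differ from the diagonal. By Hilbert's basis theorem
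the process stops. So there is an injective $G$-map $f:B\to W$ to a finite-dimensional
subrepresentation of $A^\perp$.

In the same way we find an injective $G$-map $f':B\to W'$ with $W'$ finite-dimensional
and orthogonal to $A\oplus W$. We subtract the fixed vector $f'(0)$, so that $f'$ has no
zero on the unit sphere. We put $V=W\oplus W'$ and
\[ \iota(b)\ =\ \big(f(b),\ |b|\cdot f'(b/|b|)\big)\ , \]
where the second component is zero for $b=0$. This $G$-map is injective and proper, and so
it is a closed embedding. We extend its inverse to $V$ by Tietze's theorem, and we average
over $G$ to obtain $r$.
\end{proof}

\begin{construction}\label{con:coding}
We let $E$ and $F$ be Hilbert representations with $c_E+c_F=c_E$. We write
$F=\ell^2(W_\bullet)$ with finite-dimensional $W_n$, and we put
$B_n=W_1\oplus\dots\oplus W_n$. There are a decomposition $E=\ell^2(V_\bullet)$ and $G$-maps
\[ \iota_n\ :\ B_n\longrightarrow V_n\ ,\qquad r_n\ :\ V_n\longrightarrow B_n
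\qquad\text{with}\qquad r_n\iota_n=\Id\ . \]
Indeed, we obtain $V_n$ from Proposition~\ref{prop:retract} with
$A=V_1\oplus\dots\oplus V_{n-1}$. Then we enlarge it inside $A^\perp$ until $A\oplus V_n$
contains the $n$-th summand of some fixed decomposition of $E$ into finite-dimensional
representations, and we precompose $r_n$ with an orthogonal projection.

We put $U_n=W_n\oplus V_n$ and $U_{\leq n}=U_1\oplus\dots\oplus U_n$, and as before
$\Pi=\prod_nV_n$. We define a $G$-map $p:\prod_nU_n\to\Pi$. For a sequence $x$ with terms
$x_i=(w_i,y_i)$ we set $b_0=0$ and
\begin{equation}\label{eq:coding}
z_i\ =\ y_i+\iota_i(w_1+\dots+w_i)\ ,\qquad b_i\ =\ r_i(z_i)\ ,\qquad
p(x)_i\ =\ z_i-\iota_i(b_{i-1})\ .
\end{equation}

In the other direction, let $v\in\Pi_n$. We set $b_0=0$, and recursively
$z_i=v_i+\iota_i(b_{i-1})$ and $b_i=r_i(z_i)$. For $i>n$ we then have $z_i=\iota_i(b_n)$
and $b_i=b_n$. We let $w_i\in W_i$ be the components of $b_n$, we put
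$y_i=z_i-\iota_i(w_1+\dots+w_i)$, and we define $s(v)=(w_i,y_i)_{i\geq1}$. This sequence
lies in $U_{\leq n}$, and it does not depend on the choice of $n$. The map
$s:\Pi_n\to U_{\leq n}$ is a $G$-map, and $p(s(v))=v$.

We record two properties of $T_t=s\tau_tp$ for $n\geq2$ and $t\in[n-1,n]$. First, $T_tx$
lies in $U_{\leq n}$, and it is a continuous function of $t$ and $x_1,\dots,x_n$ alone.
Second, $T_tx=x$ for all $x\in U_{\leq n-2}$. Indeed, for such an $x$ we put $b=\sum w_i$.
In \eqref{eq:coding} we then have $z_i=\iota_i(b)$ and $b_i=b$ for all $i\geq n-1$.
So $p(x)\in\Pi_{n-1}$ and $s(p(x))=x$.
\end{construction}

The maps $\iota_n$ and $r_n$ need not be equicontinuous, so there is no reason for (C2) to
hold on the Hilbert sum $\ell^2(U_\bullet)=F\oplus E$. We pass to a homeomorphic copy
of it in which all sequences decay extremely fast.

\begin{prop}\label{prop:rescaled}
There is an invariant subset $X$ of $\prod_nU_n$, with a topology for which
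$X\approx\ell^2(U_\bullet)$, on which the maps $p$ and $s$ of
Construction~\ref{con:coding} form a coordinate system.
\end{prop}
\begin{proof}
For $n\geq2$ and $a\geq0$ we let $\mu_n(a)$ be the maximum of
\[ |\,T_tx-(x_1,\dots,x_{n-2},0,0)\,| \]
over all $t\in[n-1,n]$ and all $x\in U_{\leq n}$ with $|x_i|\leq n$ for $i\leq n-2$ and
$|x_{n-1}|,|x_n|\leq a$. The function $\mu_n$ is non-decreasing. By compactness and the two
properties of $T_t$ above, it is continuous at $0$ with $\mu_n(0)=0$. So we can choose
positive numbers $1=\delta_0>\delta_1>\dots$ such that
\[ 2\delta_{j+1}\leq\delta_j\qquad\text{and}\qquad
2\mu_n(\delta_{j+1})\leq\delta_j\quad\text{for }2\leq n\leq j+2\ . \]
We choose an increasing homeomorphism $\omega$ of $[0,\infty)$ with
$\omega(\delta_j)=2^{-j}$ for all $j$. Then
\begin{equation}\label{eq:slow}
\omega(2a)\leq4\omega(a)\quad\text{and}\quad\omega(2\mu_n(a))\leq4\omega(a)
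\qquad\text{if $n\geq2$ and }\omega(a)\leq2^{1-n}\ .
\end{equation}
This is clear for $a=0$. Otherwise $\delta_{j+2}<a\leq\delta_{j+1}$ for some $j\geq n-2$,
and both left hand sides are at most $\omega(\delta_j)=4\omega(\delta_{j+2})$.

We put
\[ R_N(x)\ =\ \sum_{i>N}2^i\omega(|x_i|)\qquad\text{and}\qquad
X\ =\ \{x\ :\ R_0(x)<\infty\}\ . \]
Rescaling each $x_i$ to the length $(2^i\omega(|x_i|))^{1/2}$ is an equivariant bijection
$X\to\ell^2(U_\bullet)$, and we give $X$ the topology that makes it a homeomorphism.
So $x^l\to x$ in $X$ if and only if $x^l\to x$ coordinatewise and
\begin{equation}\label{eq:tails}
\lim_{N\to\infty}\ \limsup_{l\to\infty}\ R_N(x^l)\ =\ 0\ .
\end{equation}
Hence $p$ is continuous on $X$, the subspaces $U_{\leq n}$ have their usual topology, and
(C1) holds. The map $s:\Pi_n\to U_{\leq n}$ has the continuous left inverse $\tau_np$, and
so it is proper. Thus (C3) holds with $\nu=R_0$.

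For (C2) we consider $x\in X$ and integers $N\geq0$ and $n\geq N+2$ such that
$R_N(x)\leq1$ and $|x_i|\leq n$ for all $i$. We let $t\in[n-1,n]$, $x'=T_tx$ and
$a=\max\{|x_{n-1}|,|x_n|\}$. Then $2^{n-1}\omega(a)\leq R_N(x)\leq1$, and
\eqref{eq:slow} gives
\begin{equation}\label{eq:small change}
\omega(2\mu_n(a))\ \leq\ 2^{3-n}R_N(x)\ .
\end{equation}
For $N<i\leq n$ we have $|x'_i|\leq|x_i|+\mu_n(a)$ and $\omega(|x_i|)\leq1/2$. Hence
\[ \omega(|x_i'|)\ \leq\ \omega(2|x_i|)+\omega(2\mu_n(a))\ \leq\
4\omega(|x_i|)+2^{3-n}R_N(x)\ . \]
As $x_i'=0$ for $i>n$, summation yields
\begin{equation}\label{eq:twenty}
R_N(T_tx)\ \leq\ 20\,R_N(x)\ .
\end{equation}

Now let $x^l\to x$ in $X$ and $t_l\to\infty$. The numbers $R_0(x^l)$ are bounded, so the
$|x_i^l|$ are bounded uniformly in $i$ and $l$. By \eqref{eq:tails}, for every sufficiently
large $N$ the previous paragraph applies to $x^l$ and $t_l$ for all large $l$. For
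$i\leq n-2$ it gives $|x'_i-x_i|\leq\mu_n(a)$; so \eqref{eq:small change} shows that
$T_{t_l}x^l\to x$ coordinatewise. By \eqref{eq:twenty}, the sequence $T_{t_l}x^l$ inherits
property \eqref{eq:tails}. Hence $T_{t_l}x^l\to x$ in $X$.
\end{proof}

\begin{theorem}[Absorption theorem]\label{thm:absorption}
Let $E$ and $F$ be admissible representations of a compact group. Then $E\oplus F$ is
equivariantly homeomorphic to $E$ if and only if $c_E+c_F=c_E$.
\end{theorem}
\begin{proof}
The condition is necessary by Proposition~\ref{prop:invariance}. For the converse we may
assume that $E$ and $F$ are Hilbert representations, by Theorem~\ref{thm:kadec} and
Proposition~\ref{prop:invariance}. Then Proposition~\ref{prop:rescaled} and
Theorem~\ref{thm:recognition} give
\[ E\oplus F\ \cong\ \ell^2(U_\bullet)\ \approx\ X\ \approx\ \ell^2(V_\bullet)\ =\ E\ .
\qedhere \]
\end{proof}

\section{Topological classification}
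\label{sec:classification}

In this section we show that the codimension function is a complete invariant in two
situations. The first restricts the representations but not the group, and the second
restricts the group only.

\begin{defn}
A representation $E$ is {\em ample} if $E^H/E^K$ is zero or infinite-dimensional for all
closed subgroups $H\leq K$ of $G$.
\end{defn}

By Proposition~\ref{prop:invariance}, an admissible representation is ample if every
non-trivial irreducible representation has multiplicity $0$ or $\infty$ in it.

\begin{theorem}\label{thm:ample}
For ample admissible representations $E$ and $F$ of a compact group $G$, the following
are equivalent.
\begin{enumerate}[\em (a)]
\item $E$ and $F$ are equivariantly homeomorphic.
\item $E$ and $F$ have the same set of isotropy groups, and $\dim E^G=\dim F^G$.
\item $c_E=c_F$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (a) implies (b), by Proposition~\ref{prop:invariance} as far as the dimension is
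concerned. For subgroups $H\leq K$ we have $E^H\neq E^K$ if and only if some isotropy group
contains $H$ but not $K$. Moreover, $c_E(H,\top)=c_E(H,G)+\dim E^G$. So for ample
representations, (b) implies (c).

Now we assume (c). By Theorem~\ref{thm:kadec} we may take $E$ and $F$ to be Hilbert
representations. We split $E=E^G\oplus E_0$ and $F=F^G\oplus F_0$, and we note that
$E^G\cong F^G$. We have $c_{E_0}(H,K)=c_E(H,K)$ for subgroups $K$, and
$c_{E_0}(H,\top)=c_E(H,G)$. So $c_{E_0}$ and $c_{F_0}$ agree, and they only take the
values $0$ and $\infty$. Theorem~\ref{thm:absorption} gives
$E_0\approx E_0\oplus F_0\approx F_0$.
\end{proof}

\begin{eg}[Function spaces]\label{eg:regular}
Let $M$ be a non-empty, compact, connected, metrizable $G$-space. We claim that $C(M)$ is
ample. If $H\leq K$ have the same orbits on $M$, then $C(M)^H=C(M)^K$. Otherwise there are
$x\in M$ and $k\in K$ with $kx\notin Hx$. Then $x$ has an open neighborhood $\Omega$ such
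that $k\Omega\cap H\Omega=\emptyset$. The compact Hausdorff space $M/H$ is connected and has
more than one point, so its non-empty open subsets are infinite. Hence the $H$-invariant
functions that vanish outside $H\Omega$ form an infinite-dimensional space. If such a
function $f$ is $K$-invariant, then $f(y)=f(ky)=0$ for all $y\in\Omega$, and so $f=0$.
This proves the claim.

Similarly, $C(M)^G$ has dimension $1$ if the action is transitive, and infinite dimension
otherwise. By Theorem~\ref{thm:ample}, the equivariant homeomorphism type of $C(M)$ thus
records exactly two things: which nested closed subgroups have the same orbits, and whether
$G$ acts transitively. For smooth actions on closed connected manifolds,
Example~\ref{eg:functions} and Theorem~\ref{thm:kadec} show that $C^k(M)$ and $L^p(M)$ have
this same type.

Now let $G$ be a connected compact Lie group and $M=G$. Distinct closed subgroups have
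distinct orbits. So the only finite values of $c_{C(G)}$ occur at the pairs $(H,H)$ and
$(G,\top)$. By Theorem~\ref{thm:absorption}, the regular representation absorbs every
admissible $F$ with $F^G=0$, as stated in the introduction.
\end{eg}

We turn to the second situation. We call an irreducible representation $\lambda$
{\em absorbed} by $E$ if $c_E+c_\lambda=c_E$. We define the {\em topological multiplicity}
\[ \hat m_E(\lambda)\ =\ \begin{cases}\ \infty&\text{if $\lambda$ is absorbed by $E$,}\\
\ m_E(\lambda)&\text{otherwise.}\end{cases} \]
If $E$ is admissible and $m_E(\lambda)=\infty$, then $\lambda$ is absorbed. So
$\hat m_E(\lambda)$ is infinite exactly for the absorbed $\lambda$.

\begin{theorem}\label{thm:abelian}
For admissible representations $E$ and $F$ of a connected compact abelian group $G$, the
following are equivalent.
\begin{enumerate}[\em (a)]
\item $E$ and $F$ are equivariantly homeomorphic.
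\item $c_E=c_F$.
\item $\hat m_E=\hat m_F$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may again assume that $E$ and $F$ are Hilbert representations. Condition (a) implies (b)
by Proposition~\ref{prop:invariance}.

We assume (b) and write $c$ for the common codimension function. Then $E$ and $F$ absorb
the same irreducible representations. If $\lambda$ is not absorbed, there is a pair with
$c_\lambda(H,K)>0$ and $c(H,K)<\infty$. As $G$ is abelian, fixed subspaces are
subrepresentations. So $\lambda^H=\lambda$ and $\lambda^K=0$. Hence $A=E^H/E^K$ and
$A'=F^H/F^K$ are finite-dimensional representations in which $\lambda$ has the
multiplicities $m_E(\lambda)$ and $m_F(\lambda)$. For every closed subgroup $L$ we have
\[ \dim A^L\ =\ c(HL,KL)\ =\ \dim(A')^L\ , \]
where $\top L=\top$.

We claim that this forces $A\cong A'$, which proves (c). After cancelling common summands
we may assume that $A$ and $A'$ have no irreducible summand in common. If they are not both
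zero, we choose among the irreducible summands of $A\oplus A'$ one with maximal kernel
$L$. Then $A^L$ and $(A')^L$ are both non-zero. By maximality, $A$ and $A'$ both have an
irreducible summand with kernel exactly $L$. Since $G$ is connected, $G/L$ is trivial or a
circle, so it has only one faithful irreducible real representation. This is a
contradiction.

Finally, we assume (c). We write $E=E_1\oplus E_2$ and $F=F_1\oplus F_2$, where $E_2$ and
$F_2$ are the sums of the absorbed isotypical components. Then $E_1\cong F_1$, and moreover
$c_E+c_{F_2}=c_E$ and $c_F+c_{E_2}=c_F$. So Theorem~\ref{thm:absorption} gives
\[ E\ \approx\ E\oplus F_2\ \cong\ F\oplus E_2\ \approx\ F\ .\qedhere \]
\end{proof}

\begin{rk}\label{rk:explicit}
For a connected compact abelian group, the topological multiplicities of an admissible $E$
are easy to compute. The trivial representation is absorbed if and only if
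$\dim E^G=\infty$. The real representation underlying a non-trivial character $\chi$ is
absorbed if and only if
\begin{equation}\label{eq:primes}
\sum_{k\geq1,\ \ell\nmid k}m_E(\chi^k)\ =\ \infty\qquad\text{for every prime $\ell$.}
\end{equation}
Indeed, twice this sum is $c_E(\ker\chi,\ker\chi^\ell)$, so the condition is necessary.
Conversely, suppose that $c_\chi(H,K)>0$. Then $H\leq\ker\chi$, and either $K=\top$ or
$\chi(K)$ contains the $\ell$-th roots of unity for some prime $\ell$. In both cases all
summands $\chi^k$ with $\ell\nmid k$ contribute to $c_E(H,K)$, where $\ell$ is arbitrary
if $K=\top$.
\end{rk}

A {\em linear flow} on a Banach space is a strongly continuous one-parameter group of
bounded operators. It is {\em almost periodic} if all orbits are relatively compact.
Orthogonal flows with pure point spectrum are examples. For $a>0$ we let $m(a)$ be the
supremum of the numbers of independent invariant planes on which the flow is isomorphic to
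rotation with angular velocity $a$. We set $\hat m(a)=\infty$ if
$\sum_{k\geq1,\,\ell\nmid k}m(ka)=\infty$ for every prime $\ell$, and $\hat m(a)=m(a)$
otherwise. We let $\hat m(0)$ be the dimension of the fixed subspace.

\begin{cor}\label{cor:flows}
Two almost periodic linear flows $\phi$ and $\phi'$ on separable Banach spaces $E$ and $E'$
admit a homeomorphism $h:E\to E'$ with $h\phi_t=\phi'_th$ for all $t$ if and only if they
have the same function $\hat m$.
\end{cor}
\begin{proof}
We let $G$ be the closure of $\{\phi_t\oplus\phi'_t\}$ in the strong operator topology.
By the uniform boundedness principle and Tychonoff's theorem, this is a compact group that
acts continuously on $E$ and $E'$. It is connected and abelian. By continuity, a
homeomorphism conjugates the flows if and only if it is $G$-equivariant.

Restriction identifies the characters of $G$ with a subgroup $\Lambda$ of $\mR$, and for
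both flows $m$ vanishes outside $\Lambda$. For $a\geq0$ in $\Lambda$, the number $\hat m(a)$
is the topological multiplicity of the corresponding irreducible representation, by
Remark~\ref{rk:explicit}. For $a\notin\Lambda$, the integers $k$ with $ka\in\Lambda$ form a
proper subgroup, so they are all divisible by one prime. Hence $\hat m(a)=0$ for both
flows. The claim now follows from Theorem~\ref{thm:abelian}.
\end{proof}

In finite dimensions we have $\hat m(a)=m(a)$ for all $a>0$, and we recover the rigidity
of bounded linear flows from \cite{kuiper,ladis}.

\begin{rk}\label{rk:limits}
Outside the two situations of this section, the codimension function need not be a
complete invariant, even in infinite dimensions. Let $G=C_5$ act trivially on $\ell^2$.
The representations $\ell^2\oplus\mC(1)$ and $\ell^2\oplus\mC(2)$ have the same codimension
function. An equivariant homeomorphism between them would restrict to the complements of
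the fixed subspaces. It would thus give an equivariant homotopy equivalence from the unit
circle of $\mC(1)$ to that of $\mC(2)$. But every equivariant map between these circles has
degree congruent to $2$ modulo $5$.
\end{rk}

\begin{appendix}
\section{Seminorms and subspaces}

This appendix proves two standard facts about Fr\'echet spaces in the form in which they
were used above.

\begin{prop}\label{prop:seminorms}
Let $E$ be an admissible representation. There are an invariant continuous norm $\nu$ and
invariant seminorms $\|\cdot\|_k$ that define the topology and satisfy
$2\|x\|_k\leq\|x\|_{k+1}$, with the following property. Whenever $\|x\|_k>c$, there is an
invariant $\nu$-closed subspace $N$ of finite codimension such that the image of $x$ in
$E/N$ has $k$-th quotient seminorm greater than $c$.
\end{prop}
\begin{proof}
We replace the norm in the definition of admissibility by $\max_g\nu(gx)$. The new norm
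is continuous, invariant and at least as large, so the given neighborhoods are still
closed for it. If $U$ is one of them, then $\bigcap_g(gU\cap-gU)$ is convex, symmetric,
invariant and $\nu$-closed. It is a neighborhood of $0$ because $G$ is compact. So there is
a basis of such neighborhoods with $U_{k+1}\subseteq\frac12U_k$, and we let $\|\cdot\|_k$
be their Minkowski functionals.

It suffices to treat $c>0$. Then $x/c\notin U_k$, and the Hahn--Banach theorem in the
normed space $(E,\nu)$ gives a $\nu$-continuous functional $f$ with $|f|\leq\|\cdot\|_k$ and
$f(x)>c$. We choose a non-zero continuous function on $G$ supported in $\{g:f(gx)>c\}$.
By the Peter--Weyl theorem we can approximate it uniformly by a real representative
function. Squaring and normalizing gives a representative function $\varphi\geq0$ of
integral $1$ such that
\[ f'(y)\ =\ \int_G\varphi(g)f(gy)\,dg \]
satisfies $f'(x)>c$. The functional $f'$ is $\nu$-continuous and bounded by $\|\cdot\|_k$,
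and its translates span a finite-dimensional space. We take $N$ to be their common kernel.
\end{proof}

\begin{prop}\label{prop:complement}
Let $L$ be a closed subspace of a Fr\'echet space $M$. If $L$ has finite codimension $c$,
then $M-L$ is homotopy equivalent to $S^{c-1}$, which is empty for $c=0$. Otherwise $M-L$
is weakly contractible.
\end{prop}
\begin{proof}
In the first case $M-L$ is homeomorphic to $L\times(\mR^c-\{0\})$. In the second case we
consider a map from a sphere to the open set $M-L$. By local convexity it is homotopic to
a piecewise linear map, whose image lies in a finite-dimensional subspace $M_0$.
The straight lines to a vector outside $M_0+L$ contract this image within $M-L$.
\end{proof}
\end{appendix}

\end{document}
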